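\documentclass[amsmath,amssymb,aps,prd,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Uniqueness of the Gauss-Bonnet topological scalar in the Geometric Trinity of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All topological terms and all Wess-Zumino terms of metric, symmetric and general teleparallel gravity are determined, in any dimension $n\geq3$ and at any order in derivatives. Metric teleparallel gravity has none. In the other two formulations they correspond to the invariant forms on the space of metrics at a point. In four dimensions the Gauss-Bonnet invariant is the only topological term. Up to a covariant divergence it equals a unique quartic polynomial in non-metricity, with eight terms, which no regular covariant boundary term can remove. There are also exactly two independent Wess-Zumino terms, both with four derivatives, which are missed by every list of covariant scalars. The classification fixes the number of independent Lagrangians at each order of the effective field theory. The 95, 189 and 1052 parity-even four-derivative terms listed in the literature reduce to exactly 42, 97 and 595. Finally, every pseudo-invariant teleparallel Lagrangian in four dimensions is shown to be a Riemannian Lagrangian plus a covariant divergence.
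\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) accounts for gravitational phenomena over a wide range of scales, but it is not expected to hold at arbitrarily high energies. When it is regarded as an effective field theory (EFT), its action is the beginning of a derivative expansion, and one needs to know how many independent couplings appear at each order. At four derivatives there are three parity-even squares of the curvature. In four dimensions the Gauss-Bonnet combination
\begin{align}
\cG=R^2-4R^{\mu\nu}R_{\mu\nu}+R^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}
\end{align}
drops out of the field equations, so that two remain. In Riemannian geometry all exceptions of this kind are known. Gilkey showed that the only topological terms are the Euler and Pontryagin densities \cite{Gilkey}. Anderson showed that gravitational Chern-Simons terms account for all covariant variational equations that have no covariant Lagrangian \cite{Anderson}.

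Gravity can also be described by a flat connection with torsion, non-metricity, or both. These teleparallel formulations, together with the Riemannian one, make up the geometric trinity of gravity \cite{Trinity}. They admit many more invariants \cite{Baldazzi}. Bajardi, Blixt and Capozziello \cite{BBC} expanded $\cG$ in the metric, symmetric and general teleparallel cases and found 56, 67 and 506 terms, out of 95, 189 and 1052 contractions available in the EFT. Compact splittings of $\cG$ into a bulk term $T_\cG$ and a boundary term were given in \cite{Kofinas,Gonzalez} for torsion, and by Armaleo, Bahamonde, Trenkler and Trombetta \cite{Armaleo} in general. These splittings are not unique, and their bulk terms contain second derivatives. More recently, Pala \cite{Pala} reduced the symmetric teleparallel list, in generic dimension, to 111 four-derivative operators, leaving the complete reduction open.

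These works provide identities, but do not determine whether further ones exist. This article settles the question by proving the teleparallel counterparts of the theorems of Gilkey and Anderson. The answer resembles the classification of Wess-Zumino terms for internal symmetries \cite{DHoker}, and the relation between invariant variational problems and Lie algebra cohomology obtained with moving frames \cite{Thompson}. Those results do not apply directly, since here the symmetry acts on space-time and the vacuum, where regularity is required, is fixed by the Lorentz group.

In Sec.~\ref{sec:setup} we define the class of actions considered, and in Sec.~\ref{sec:class} we prove the classification. In Sec.~\ref{sec:GB} it is applied to the Gauss-Bonnet invariant and to the counting of EFT terms. Sec.~\ref{sec:pseudo} determines the theories which keep the symmetries of GR, and Sec.~\ref{sec:concl} contains the conclusions. Appendix~\ref{app:lin} proves a lemma on the linearized theory, and Appendix~\ref{app:count} gives the calculations behind the tables.

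\section{Teleparallel actions and their equivalences}
\label{sec:setup}

We consider an oriented manifold of dimension $n\geq3$, with a metric of signature $\eta$ and a flat connection $\nabla$. The Levi-Civita derivative is $\cD$, and $R^\mu{}_{\nu\rho\sigma}$ always denotes its curvature. Locally there is a parallel coframe $e^a$, unique up to a constant linear transformation, in which the metric, torsion and non-metricity are
\begin{align}
g=g_{ab}\,e^a\otimes e^b,\qquad \tfrac12T^a{}_{\mu\nu}\dd x^\mu\wedge\dd x^\nu=\dd e^a,\qquad Q_{\mu ab}\,\dd x^\mu=\dd g_{ab}.
\end{align}
The unconstrained potentials, collectively called $\phi$, are $e^a$ with $g_{ab}=\eta_{ab}$ in the metric teleparallel case, $g_{ab}$ with $e^a=\dd x^a$ in the symmetric case, and both $e^a$ and $g_{ab}$ in the general case. In the symmetric case the connection equation follows from the metric one by diffeomorphism invariance, so nothing is lost in this gauge. We write $Q_\mu=Q_{\mu\rho}{}^\rho$ and $\bar Q_\mu=Q^\rho{}_{\rho\mu}$.

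By the Ricci and Bianchi identities, every covariant derivative of $T$ and $Q$ is a polynomial in the tensors
\begin{align}
\label{gen}
u_k=\left(\nabla_{(\mu_1}\cdots\nabla_{\mu_{k-1}}T^\alpha{}_{\mu_k)\beta}\,,\ \nabla_{(\mu_1}\cdots\nabla_{\mu_{k-1}}Q_{\mu_k)\alpha\beta}\right),\qquad k\geq1 .
\end{align}
The same holds for the curvature and its derivatives, because $\nabla-\cD$ is linear in $T$ and $Q$. We assign weight $k$ to $u_k$, so that the weight counts derivatives of $\phi$. If $V$ is the vector representation, $u_k$ belongs to
\begin{align}
\label{Wk}
W_k=\left[V\otimes\ker(S^kV\otimes V\to S^{k+1}V)\right]\oplus\left[S^kV\otimes S^2V\right].
\end{align}
Only the first summand is present in the metric case, and only the second in the symmetric case.

Let us expand around the vacuum, $e^a=\dd x^a+h^a$ and $g_{ab}=\eta_{ab}+q_{ab}$. The linear part of $u_k$ consists of the independent $(k-1)$-th derivatives of the field strengths $\dd h^a$ and $\dd q_{ab}$. At a point where $h=q=0$, the remaining terms of $u_k$ involve only derivatives of $\phi$ of order less than $k$. Hence the $u_k$ can take arbitrary values at a point.

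A tensor is called \emph{covariant} if its components in any oriented orthonormal frame are given by fixed smooth functions of the components of finitely many $u_k$. Non-polynomial functions are allowed, but singular ones are not. The polynomial covariant tensors are the usual contractions formed with $g_{\mu\nu}$ and the Levi-Civita tensor $\epsilon$.

For $p\leq n$, let $\Omega^p$ be the space of covariant $p$-forms, so that $\Omega^n$ consists of the covariant Lagrangians. Let $\Omega^{n+1}$ be the space of covariant field equations which are variational. Its elements are $n$-forms $\Delta(\delta\phi)$, linear and algebraic in $\delta\phi$ with covariant coefficients, that are locally the Euler-Lagrange expression $E(L)$ of a Lagrangian $L$ which need not be covariant. The last property is equivalent to the Helmholtz conditions, which are linear differential identities for $\Delta$ \cite{Olver}. We obtain a complex
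\begin{align}
\label{complex}
0\to\Omega^0\xrightarrow{\dd}\Omega^1\xrightarrow{\dd}\cdots\xrightarrow{\dd}\Omega^n\xrightarrow{E}\Omega^{n+1}\to0 .
\end{align}
We denote all its maps by $\dd$ when convenient, use the words closed and exact accordingly, and call its cohomology $H^p$.

The space $H^n$ consists of the covariant Lagrangians with identically vanishing field equations, modulo divergences of covariant currents. We call its elements \emph{topological terms}. The space $H^{n+1}$ consists of the covariant variational equations, modulo those having a covariant Lagrangian. We call its elements \emph{Wess-Zumino terms}.

\section{Topological terms in the geometric trinity of gravity}
\label{sec:class}

Let $\bQ=g^{-1}\dd g$ be the matrix of one-forms $Q_\mu{}^a{}_b\,\dd x^\mu$, and let $\mathcal I^p$ be the space of $SO(\eta)$-invariant alternating $p$-linear forms on symmetric matrices. It is a classical result \cite{GHV,Dolce} that $\mathcal I=\bigoplus_p\mathcal I^p$ has as a basis the products of distinct elements among
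\begin{align}
\label{inv}
\tr\bQ^{4j+1},\quad 0\leq j\leq\left\lfloor\frac{n-1}{2}\right\rfloor,\qquad\text{and, for even $n$,}\qquad \Pf(\bQ^2),
\end{align}
the empty product included. Here $\Pf(\bQ^2)\propto\epsilon_{a_1\dots a_n}(\bQ^2)^{a_1a_2}\wedge\dots\wedge(\bQ^2)^{a_{n-1}a_n}$ has degree $n$. The traces are the Kamber-Tondeur forms of a flat bundle \cite{KT}.

Each $\omega\in\mathcal I^p$ defines an invariant form on the symmetric space $GL^+(n)/SO(\eta)$ of matrices $g_{ab}$, and invariant forms on a symmetric space are closed. For $p\leq n$ we denote by $\omega(Q)\in\Omega^p$ its pull-back by the map $x\mapsto g_{ab}(x)$. For $p=n+1$ we set $\omega(Q)=g^*(\iota_{\delta g}\omega)$. Any $n$-form $\kappa$ on the symmetric space obeys
\begin{align}
\label{pull}
E(g^*\kappa)=g^*(\iota_{\delta g}\dd\kappa).
\end{align}
Thus $\omega(Q)$ has vanishing field equations for $p=n$, and it is variational for $p=n+1$. In every degree it is a closed element of the complex \eqref{complex}. Our main result is that these elements give the whole cohomology.

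\medskip
\noindent\textbf{Theorem 1.} \emph{In symmetric and in general teleparallel geometry, the map $\omega\mapsto\omega(Q)$ induces an isomorphism $\mathcal I^p\cong H^p$ for $0\leq p\leq n+1$. In metric teleparallel geometry, $H^0=\mathbb R$ and $H^p=0$ for $1\leq p\leq n+1$.}
\medskip

The proof first reduces the problem to polynomials of one weight, and then proceeds order by order around the vacuum.

\subsection{Reduction to scale-invariant terms}

Consider the constant rescaling $g\to\lambda^{-2}g$ at fixed connection. It acts as $e^a\to\lambda^{-1}e^a$ in the metric case, and as $g_{ab}\to\lambda^{-2}g_{ab}$ otherwise. The induced map $\alpha\mapsto\alpha_\lambda$ on the complex \eqref{complex} commutes with $\dd$. Since the orthonormal components of $u_k$ are multiplied by $\lambda^k$, a polynomial element of $\Omega^p$ of weight $w$ is multiplied by $\lambda^s$, where
\begin{align}
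s=w-\min(p,n).
\end{align}
Let $Z=\lambda\partial_\lambda|_{\lambda=1}$, and let $\delta_\sigma\phi=\sigma\,Z\phi$ with an arbitrary function $\sigma$. We claim that $Z\alpha$ is exact whenever $\alpha\in\Omega^p$ is closed.

For $p=n+1$, write locally $\alpha=E(L)$. Then $Z\alpha=E(ZL)=E(\alpha(Z\phi))$, and $\alpha(Z\phi)$ is a covariant Lagrangian. For $p=n$, covariant integration by parts and $E(\alpha)=0$ give $\delta_\sigma\alpha=\dd\theta(\sigma)$, where $\theta$ is a linear differential operator with covariant coefficients. Setting $\sigma=1$ proves the claim.

For $p<n$ we construct $\theta$ by the argument of \cite{Wald}. The form
\begin{align}
\delta_\sigma\alpha=\sum_{j\leq m}A^{\mu_1\dots\mu_j}\,\cD_{(\mu_1}\cdots\cD_{\mu_j)}\sigma
\end{align}
is closed for all $\sigma$. Its highest coefficient $A(\xi)=A^{\mu_1\dots\mu_m}\xi_{\mu_1}\cdots\xi_{\mu_m}$ therefore satisfies $\xi\wedge A(\xi)=0$. Applying $\iota_\mu\,\partial/\partial\xi_\mu$ to this equation yields
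\begin{align}
(n-p+m)\,A(\xi)=\xi\wedge\iota_\mu\frac{\partial A}{\partial\xi_\mu}.
\end{align}
For $m>0$ the highest term can thus be removed by subtracting the exterior derivative of a covariant expression of order $m-1$ in $\sigma$. For $m=0$ it vanishes. Induction on $m$ gives $\theta$, and the claim follows.

Hence $Z$ acts as zero on $H^p$. On the other hand, $\lambda^{\min(p,n)}\alpha_\lambda$ is smooth at $\lambda=0$. By Taylor's formula, $\alpha$ is uniquely a finite sum of homogeneous polynomial terms with $s\leq0$, plus a remainder $\rho$ with $\rho_\lambda=O(\lambda)$. This decomposition respects $\dd$ and the Helmholtz conditions, so it splits \eqref{complex} into subcomplexes. On those with $s<0$ the operator $Z=s$ is invertible. On the remainders it has the inverse $\rho\mapsto\int_0^1\rho_\lambda\,\dd\lambda/\lambda$. These subcomplexes have no cohomology, and only polynomials with $s=0$ remain to be considered.

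\subsection{Expansion around the vacuum}

Define the \emph{order} of a polynomial element of $\Omega^p$ as the least number of factors $u_k$ in its monomials, with $\delta\phi$ counted as one more factor if $p=n+1$. For $s=0$ every monomial has at most $p$ factors. The \emph{leading part} is obtained by keeping the monomials of lowest order and linearizing each $u_k$. It is the first non-vanishing term of the expansion in $h$ and $q$.

Leading parts belong to a linearized complex. For $p\leq n$, its elements are the $p$-forms whose components are polynomials, with constant coefficients, in $\dd h^a$, $\dd q_{ab}$ and their partial derivatives. For $p=n+1$, they are the variational equations of the same polynomial type. The following statement is proved in Appendix~\ref{app:lin}.

\medskip
\noindent\textbf{Lemma.} \emph{Consider a closed element of degree $p\leq n+1$ of the linearized complex, with $s=0$ and homogeneous of order $k$. If $k<p$, it is exact. If $k=p$, it equals $\omega(\dd q,\dots,\dd q)$ for $p\leq n$, or $\omega(\delta q,\dd q,\dots,\dd q)$ for $p=n+1$, where $\omega$ is a constant alternating form.}
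\medskip

Now let $\alpha\in\Omega^p$ have $s=0$, and suppose that $\dd\alpha$ either vanishes or has order greater than $p$. We show that
\begin{align}
\label{red}
\alpha=\omega(Q)+\dd\beta,\qquad\omega\in\mathcal I^p,\quad\beta\in\Omega^{p-1}.
\end{align}
The order $k$ of $\alpha$ is at most $p$, so its leading part is closed. If $k<p$, the Lemma provides a primitive of the leading part. This primitive can be chosen $SO(\eta)$-invariant, because finite-dimensional tensor representations are completely reducible. Replacing the linearized tensors in it by the full tensors \eqref{gen} gives $\beta\in\Omega^{p-1}$ such that $\alpha-\dd\beta$ has order greater than $k$, and it still satisfies the hypothesis. After finitely many steps we reach zero or $k=p$. In the latter case all monomials have exactly $p$ factors, and the Lemma identifies what is left with $\omega(Q)$. The form $\omega$ is invariant by covariance. In the metric case there is no $q$, and this term is absent for $p>0$. Eq.~\eqref{red} proves surjectivity, and also the statement on the metric case.

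For injectivity, suppose that $\omega(Q)=\dd\beta$, where we may take $\beta\in\Omega^{p-1}$ with $s=0$. Since $\dd\beta$ vanishes or has order $p$, Eq.~\eqref{red} applies to $\beta$ and gives $\beta=\omega'(Q)+\dd\gamma$. Both terms are closed, so $\omega(Q)=0$. The $n$ matrices $Q_{\mu ab}$ and $\delta g_{ab}$ are arbitrary at a point, and hence $\omega=0$. This proves Theorem 1.

\section{The Gauss-Bonnet invariant and the four-derivative theories}
\label{sec:GB}

For $n=4$ the generators \eqref{inv} have degrees 1, 5 and 4. In the presence of non-metricity, Theorem 1 gives
\begin{align}
\label{H4}
H^1=\langle\tr\bQ\rangle,\qquad H^2=H^3=0,\qquad H^4=\langle\Pf(\bQ^2)\rangle,\qquad H^5=\langle\tr\bQ\wedge\Pf(\bQ^2),\ \tr\bQ^5\rangle .
\end{align}
To locate $\cG$ in $H^4$ we use the Chern-Weil transgression and the metric-compatible part of the connection. The latter was used for metric-affine Lovelock terms in \cite{Janssen,Martinez}.

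In the parallel frame, $\frac12\bQ$ is a metric-compatible connection form. Since $\dd\bQ=-\bQ^2$, its curvature is $-\frac14\bQ^2$. The Levi-Civita connection form is $\frac12\bQ+\bC$, where $\bC$ has the tensorial components
\begin{align}
C_{\mu\alpha\beta}=\tfrac12\left(T_{\alpha\beta\mu}+T_{\beta\mu\alpha}-T_{\mu\alpha\beta}\right)-Q_{[\alpha\beta]\mu}.
\end{align}
The connections $\frac12\bQ+t\bC$ are all metric-compatible, with curvature
\begin{align}
\bR_t=t\bR-\tfrac14(1-t)\bQ^2-t(1-t)\bC^2 ,
\end{align}
where $\bR$ is the Levi-Civita curvature form. The Bianchi identity gives $\partial_t(\epsilon_{abcd}\bR_t^{ab}\wedge\bR_t^{cd})=2\,\dd(\epsilon_{abcd}\bC^{ab}\wedge\bR_t^{cd})$. Integrating over $0\leq t\leq1$, we find
\begin{align}
\label{split}
\cG&=\cP+\cD_\mu J^\mu,\\
\cP&=\tfrac1{16}\,\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}\,Q_\mu{}^{\alpha}{}_\lambda Q_\nu{}^{\beta\lambda}Q_\rho{}^{\gamma}{}_\kappa Q_\sigma{}^{\delta\kappa},\\
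J^\mu&=\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}\,C_\nu{}^{\alpha\beta}\left(\tfrac12R^{\gamma\delta}{}_{\rho\sigma}-\tfrac14Q_\rho{}^\gamma{}_\kappa Q_\sigma{}^{\kappa\delta}-\tfrac13C_\rho{}^\gamma{}_\kappa C_\sigma{}^{\kappa\delta}\right),
\end{align}
where the generalized Kronecker delta takes the values $0,\pm1$. The scalar $\cP$ is proportional to the dual of $\Pf(\bQ^2)$.

The same transgression relates the Euler density to $\Pf(\bQ^2)$ in every even dimension. The other elements of $\mathcal I^n$ are products of traces, whose duals are parity-odd. Therefore, in any dimension, the only possible parity-even topological term is the Euler density.

\subsection{Metric teleparallel case}

Here $\cP=0$, and $J^\mu$ is dual to the familiar Chern-Simons form of the Euler density, evaluated in the parallel frame. Thus $\cG$ and all versions of $T_\cG$ are divergences of covariant currents. By Theorem 1 the same is true of every Lagrangian with vanishing field equations. Moreover, every covariant variational equation has a covariant Lagrangian.

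\subsection{Symmetric and general teleparallel cases}

The scalar $\cP$ contains no torsion, so it is the same in both cases. Let $(A_\lambda)_\mu{}^\alpha=Q_\mu{}^\alpha{}_\lambda$, and denote matrix traces by square brackets. The 24 permutations in the Kronecker delta combine into eight terms,
\begin{align}
\begin{split}
16\,\cP={}&(\bar Q_\lambda\bar Q^\lambda)^2-2\bar Q_\lambda\bar Q^\lambda[A_\kappa A^\kappa]-4\bar Q^\lambda\bar Q^\kappa[A_\lambda A_\kappa]+8\bar Q^\kappa[A_\kappa A_\lambda A^\lambda]\\
&+[A_\lambda A^\lambda]^2+2[A_\lambda A_\kappa][A^\lambda A^\kappa]-4[A_\lambda A^\lambda A_\kappa A^\kappa]-2[A_\lambda A_\kappa A^\lambda A^\kappa].
\end{split}
\end{align}
By Eq.~\eqref{H4}, \emph{every covariant scalar with vanishing field equations is a multiple of $\cG$ plus a covariant divergence, and $\cG$ itself is not a covariant divergence.} The bulk terms of \cite{Armaleo} are total derivatives, as observed there, but the corresponding currents cannot be covariant.

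Furthermore, \emph{$\cP$ is the only quartic polynomial in $T$ and $Q$ that differs from $\cG$ by a covariant divergence.} Indeed, such a polynomial is closed and has order $k=p=4$. By the Lemma it is a multiple of $\cP$, and the coefficient must be one because $\cP$ is not exact. Since $H^3=0$, the current is also unique, up to $\cD_\nu U^{\mu\nu}$ with $U^{\mu\nu}$ covariant and antisymmetric. Asking for a quartic first-order bulk term thus removes the ambiguity pointed out in \cite{BBC,Gonzalez,Armaleo}.

The regularity assumption is necessary here. Where $Q_\mu Q^\mu\neq0$, Chern's construction \cite{Chern} applied to the normalized vector $Q^\mu$ writes $\cG$ as the divergence of a tensorial current. That current is singular at the vacuum.

The two Wess-Zumino terms in Eq.~\eqref{H4} can also be written explicitly. Since $\tr\bQ=\dd\log|\det g_{ab}|$, Eq.~\eqref{pull} shows that the parity-even one follows from the Lagrangian
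\begin{align}
\label{WZ1}
\mathcal L_{\rm WZ}=\sqrt{-g}\;\log|\det g_{ab}|\;\cP ,
\end{align}
with the determinant in the logarithm taken in the parallel frame. A constant change of this frame shifts the logarithm by a constant, which does not affect the field equations. The parity-odd term contributes to the metric field equation the symmetric tensor
\begin{align}
\label{WZ2}
\cE_{\rm WZ}^{\alpha\beta}=\epsilon^{\mu\nu\rho\sigma}Q_\mu{}^\alpha{}_\gamma Q_\nu{}^\gamma{}_\delta Q_\rho{}^\delta{}_\kappa Q_\sigma{}^{\kappa\beta}.
\end{align}
It is the analogue of the Wess-Zumino-Witten term of an $SU(4)/SO(4)$ sigma model \cite{DHoker}. Both terms give covariant equations of weight four that contain only first derivatives of $\phi$. No non-zero combination of them comes from a covariant Lagrangian.

\subsection{Number of independent terms}

Let $N_w^\pm$ be the number of linearly independent field equations obtained from covariant Lagrangians of weight $w$ and parity $\pm$. This is the number of couplings left after all Bianchi identities, dimension-dependent identities and total derivatives are taken into account. Field redefinitions are not used, since their effect depends on the choice of the two-derivative action.

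We dualize $p$-forms into antisymmetric tensors of rank $n-p$, so that $\dd$ becomes the divergence, and assign parity to these tensors. Let $h^p_\pm$ be the dimensions of the corresponding parts of $H^p$. The even classes are those containing the Pfaffian. We truncate \eqref{complex} at the image of $E$, and take its Euler characteristic at fixed $s=w-n$. Since the tensors \eqref{gen} are free generators, the Molien-Weyl formula gives
\begin{align}
\label{hilbert}
\sum_wN_w^\pm t^w=\int_{O(n)}\!\dd O\;\frac{(\det O)^{(1\mp1)/2}\,\det(1-tO)}{\prod_{k\geq1}\det_{W_k}(1-t^kO)}\;-\;t^n\sum_{p=0}^n(-1)^{n-p}h^p_\pm .
\end{align}
The Haar measure is normalized, and the compact group can be used because the number of polynomial invariants does not depend on the signature. Formulas of this type are standard in EFT \cite{Henning}. Their last term requires knowledge of the cohomology, and is supplied by Theorem 1.

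For $n=w=4$ we group the Euler characteristic by the number $k$ of factors and apply the Lemma. The terms with $k=0,1$ cancel against $h^0$ and $h^1$, because a Lagrangian linear in the field strengths has no field equations. The terms with $k=2$ count the quadratic four-derivative actions invariant under $h^a\to h^a+\dd\xi^a$. Those with $k=3$ count the scalars $u_1^2u_2$ minus the vectors $u_1^3$. Those with $k=4$ count the scalars $u_1^4$, from which $h^4$ is subtracted. These numbers are computed in Appendix~\ref{app:count} and listed in Table~\ref{tab:main}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{Metric}&\multicolumn{2}{c|}{Symmetric}&\multicolumn{2}{c|}{General}\\
&even&odd&even&odd&even&odd\\ \hline
Quadratic actions&4&1&5&0&13&2\\
Scalars $u_1^2u_2$&31&28&64&31&319&263\\
Vectors $u_1^3$ (subtracted)&14&14&36&18&163&136\\
Scalars $u_1^4$&21&16&65&33&427&368\\
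Topological terms (subtracted)&0&0&1&0&1&0\\ \hline
Independent Lagrangians $N_4^\pm$&\textbf{42}&\textbf{31}&\textbf{97}&\textbf{46}&\textbf{595}&\textbf{497}\\
Additional Wess-Zumino terms&0&0&1&1&1&1\\ \hline
Contractions listed in \cite{BBC}&95&--&189&--&1052&--\\ \hline
\end{tabular}
\caption{Number of four-derivative terms in four-dimensional teleparallel gravity.}
\label{tab:main}
\end{table}

In the symmetric case, the five quadratic actions agree with \cite{Pala}, and the 36 cubic currents agree with \cite{Baldazzi}. Exactly 14 independent combinations of the 111 operators of \cite{Pala} are redundant in four dimensions.

\section{Constructing teleparallel theories with the symmetries of General Relativity}
\label{sec:pseudo}

Ref.~\cite{BBC} raised the question of how the symmetries of GR can be maintained at higher order. Extending the terminology of \cite{Ferraro}, we call a covariant Lagrangian \emph{pseudo-invariant} if its action is unchanged by compactly supported deformations of the connection at fixed $g_{\mu\nu}$, within the chosen geometry. These deformations act as $e^a\to\Lambda^a{}_b(x)e^b$. The matrix $\Lambda$ is a Lorentz matrix in the metric case, a Jacobian $\partial y^a/\partial x^b$ in the symmetric case, and any invertible matrix in the general case. The teleparallel equivalents of GR are examples.

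\medskip
\noindent\textbf{Theorem 2.} \emph{In four dimensions, in each of the three geometries, a covariant Lagrangian is pseudo-invariant if and only if it is the sum of a covariant divergence and a Lagrangian built from the metric, the Riemann tensor and its Levi-Civita derivatives.}
\medskip

Sufficiency is clear. Conversely, let $L$ be pseudo-invariant. The variation of its action then has the form $\int\sqrt{-g}\,\cE^{\mu\nu}\delta g_{\mu\nu}$, and diffeomorphism invariance gives $\cD_\mu\cE^{\mu\nu}=0$. A finite compactly supported deformation connected to the identity leaves the action unchanged for every configuration. Varying this identity shows that it also leaves $\cE^{\mu\nu}$ unchanged.

Near a point $x_0$, any two admissible connections for the same metric are related by such a deformation. To see this, choose their parallel frames to agree at $x_0$, and multiply $\log\Lambda$, or $y^a-x^a$ in the symmetric case, by a cutoff function of small support. We may therefore evaluate $\cE^{\mu\nu}(x_0)$ with a connection determined by the metric. In the symmetric case we declare parallel the frame of Riemann normal coordinates at $x_0$. Otherwise we use an orthonormal frame transported along the geodesics from $x_0$. With these choices, $u_k(x_0)$ is a universal polynomial of weight $k$ in the Riemann tensor and its derivatives. Hence $\cE^{\mu\nu}$ is a smooth Riemannian tensor, and it is variational as an equation for the metric.

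The scaling argument of Sec.~\ref{sec:class} for $p=n+1$ applies unchanged to Riemannian tensors. It gives $\cE=E(L_0)+\cE_4$, where $L_0$ is Riemannian and $\cE_4$ is a divergence-free polynomial of weight four. By the Bianchi identities, the part of $\cE_4$ linear in the curvature is
\begin{align}
a\,\Box R_{\mu\nu}+b\,\cD_\mu\cD_\nu R+c\,g_{\mu\nu}\Box R,\qquad \tfrac12a+b+c=0,
\end{align}
where the constraint follows from the vanishing divergence. There is no linear parity-odd term, since it would antisymmetrize three indices of the second derivative of the linearized Riemann tensor. The Lagrangians $R^2$ and $R_{\mu\nu}R^{\mu\nu}$ give $(a,b,c)\propto(0,1,-1)$ and $(1,-1,\frac12)$, which span this family. After they are absorbed into $L_0$, the tensor $\cE_4$ is quadratic in the Riemann tensor.

Lovelock \cite{Lovelock} proved that in four dimensions a symmetric divergence-free tensor, built from the metric and its first two derivatives, is affine in the second derivatives. This step of his theorem makes no use of parity. Thus $\cE_4=0$, and $L-L_0$ has vanishing field equations. By Theorem 1 and Eq.~\eqref{split}, it is a multiple of $\cG$ plus a covariant divergence. Since $\cG$ is Riemannian, Theorem 2 follows.

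In particular, among the 42, 97 or 595 parity-even couplings of Table~\ref{tab:main}, the symmetries of GR select exactly the two-dimensional space spanned by $R^2$ and $R_{\mu\nu}R^{\mu\nu}$. No parity-odd coupling survives.

\section{Discussion and Conclusions}
\label{sec:concl}

We have classified the topological and Wess-Zumino terms of the three teleparallel geometries, for smooth covariant Lagrangians and field equations of any derivative order. In four dimensions the results can be summarized as follows.
\begin{enumerate}
\item The Gauss-Bonnet invariant is a covariant divergence in metric teleparallel gravity, and it is the only topological term in symmetric and general teleparallel gravity. Modulo covariant divergences, the expansions of \cite{BBC} with 56, 67 and 506 terms reduce to 0, 8 and 8 terms of first order.
\item There are exactly 42, 97 and 595 independent parity-even covariant Lagrangians with four derivatives, and 31, 46 and 497 parity-odd ones. With non-metricity, the two Wess-Zumino terms \eqref{WZ1} and \eqref{WZ2} must be added. No further exceptional term appears at any order.
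\item Pseudo-invariant Lagrangians give no field equations beyond those of Riemannian theories.
\end{enumerate}

The analysis is local and concerns pure gravity. It gives the size of a minimal operator basis without listing one, and it does not address ghosts or strong coupling. The Wess-Zumino terms may deserve study in this respect, since they can be added to a second-order theory without changing the terms with second derivatives in its equations for $\phi$.

\appendix

\section{The linearized problem}
\label{app:lin}

The Lemma is a version of the covariant Poincar\'e lemma for abelian gauge fields \cite{BDK,BBH}, with shift-symmetric scalars and the degree $n+1$ included. We give a direct proof by the descent method of those works.

The case $k=0$ is trivial, since $s=0$ then forces $p=0$. For $p=n+1$ we have $k\geq2$, and the equation comes from the polynomial Lagrangian obtained by replacing $\delta\phi$ with $(h,q)/k$. By polarization, it is enough to treat expressions that are linear in each of $k$ distinct fields. Each field is a scalar $q$ or a one-form $h$, and we let $j$ be the number of one-forms.

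For a module $X$ over $\mathbb R[\partial_1,\dots,\partial_n]$, let $H^p(X)$ be the cohomology of $\dd=\dd x^\mu\partial_\mu$ on $\Lambda^p\otimes X$, where $\Lambda^p$ denotes the constant $p$-forms and is zero for $p<0$. Derivatives act on tensor products by the Leibniz rule, and on $\mathbb R$ as zero, so that $H^p(\mathbb R)=\Lambda^p$. We use two elementary facts.
\begin{itemize}
\item[(a)] If $X$ is free, then $H^p(X)=0$ for $p<n$. This is the exactness of the Koszul complex.
\item[(b)] If $X$ is spanned by an unconstrained field and its derivatives, then $X\otimes X'$ is free for every $X'$, because derivatives can be moved off that field in a unique way. A class in $H^n(X\otimes X')$ is identified with its Euler-Lagrange derivative with respect to that field.
\end{itemize}

Let $X_i$ be spanned by the $i$-th field and its derivatives, and let $M_i\subset X_i$ be spanned by its field strength and derivatives. For a scalar and a one-form, respectively, there are exact sequences
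\begin{align}
0\to M_i\to X_i\to\mathbb R\to0,\qquad\qquad 0\to M_i\to X_i\to Y_i\to\mathbb R\to0 .
\end{align}
Here $Y_i$ is spanned by a gauge parameter $\xi$ and its derivatives, and $X_i\to Y_i$ is the substitution $h_\mu=\partial_\mu\xi$. The maps to $\mathbb R$ set $q=1$ or $\xi=1$. We tensor the $i$-th sequence with $M_{i+1}\otimes\dots\otimes M_k$ and join the results. With $M=M_1\otimes\dots\otimes M_k$, this gives an exact sequence
\begin{align}
0\to M\to F^0\to F^1\to\dots\to F^{r-1}\to\mathbb R\to0,\qquad r=k+j,
\end{align}
in which every $F^i$ is free by (b). Let $B^i$ be the image of the map into $F^i$, so that $B^0=M$, and set $B^r=\mathbb R$. The long exact sequences of $0\to B^i\to F^i\to B^{i+1}\to0$, together with (a), give
\begin{align}
\label{descent}
\ker\left[H^p(B^i)\to H^p(F^i)\right]\cong H^{p-1}(B^{i+1})\cong\dots\cong\Lambda^{p+i-r},\qquad p\leq n,\quad i<r.
\end{align}

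For $p<n$, Eq.~\eqref{descent} with $i=0$ shows that the cohomology of the linearized complex is $\Lambda^{p-r}$. The same holds for $p=n$, because $F^0=X_1\otimes M_2\otimes\dots\otimes M_k$, and by (b) the kernel consists of the Lagrangians with vanishing field equations.

For $p=n+1$, let $\ell\in H^n(X_1\otimes\dots\otimes X_k)$ have Euler-Lagrange derivatives that depend only on field strengths. Applying (b) to the first field shows that $\ell\in H^n(F^0)$. Its image in $H^n(F^1)$ is its variation under a gauge transformation, or a shift, of the first field. This image vanishes by (b), since the Euler-Lagrange derivative with respect to the second field is invariant. Now $H^n(F^0)$ modulo the image of $H^n(M)$ equals $H^n(B^1)$. Hence the cohomology in degree $n+1$ embeds in the kernel \eqref{descent} with $i=1$ and $p=n$, which is $\Lambda^{n+1-r}$.

In every degree $p\leq n+1$, the cohomology therefore embeds in $\Lambda^{p-r}$. The grading $s$ is the number of derivatives minus the number of differentials $\dd x^\mu$. All maps above preserve it if each $\xi$, and the constant that replaces it, is assigned $s=-1$. The space $\Lambda^{p-r}$ then has
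\begin{align}
s=-(p-r)-j .
\end{align}
Since $p-r$ and $j$ are non-negative, cohomology with $s=0$ requires $j=0$ and $p=r=k$, and it is then at most one-dimensional. This proves the Lemma for $k<p$.

For $k=p$ there are no non-zero exact elements with $s=0$, because a primitive would contain $p$ field strengths and only $p-1$ derivatives. Thus closed elements vanish if $j>0$. For $j=0$ they are the multiples of $\dd q_1\wedge\dots\wedge\dd q_p$ if $p\leq n$, and of the field equations of $q_1\,\dd q_2\wedge\dots\wedge\dd q_{n+1}$ if $p=n+1$. These are non-zero and antisymmetric in the fields, which completes the proof.

\section{Explicit counting of the four-derivative terms}
\label{app:count}

We begin with the quadratic actions. For a timelike momentum, the gauge-invariant part of $h_{a\mu}$ is transverse in $\mu$ and has spin-parity content $2^+,1^+,1^-,0^+$. The content of $q_{ab}$ is $2^+,1^-,0^+,0^+$. A kernel of degree four in the momentum is even, and defines a rotation-invariant symmetric bilinear form on these components. Conversely, such a form is a four-index tensor containing an even number, at most four, of unit momenta. Multiplication by the fourth power of the norm of the momentum makes it polynomial. There is thus one action for each unordered pair of components of equal spin, with repetition allowed, and it is odd when their parities differ. The even and odd counts are $(4,1)$, $(5,0)$ and $(13,2)$ in the three geometries.

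For the other entries, let $\pi_j=\tr O^j$ with $O\in O(4)$. By Eq.~\eqref{Wk}, the characters $\chi_1$ and $\chi_2$ of $W_1$ and $W_2$ are
\begin{align}
\text{metric:}\quad&\chi_1=\tfrac12\pi_1(\pi_1^2-\pi_2),&\chi_2&=\tfrac13\pi_1(\pi_1^3-\pi_3),\\
\text{symmetric:}\quad&\chi_1=\tfrac12\pi_1(\pi_1^2+\pi_2),&\chi_2&=\tfrac14(\pi_1^2+\pi_2)^2,
\end{align}
and they add in the general case. With $f_j=\chi_1(O^j)$, the required characters are
\begin{align}
S^2W_1\otimes W_2:&\quad\tfrac12(f_1^2+f_2)\chi_2,\\
S^3W_1\otimes V:&\quad\tfrac16(f_1^3+3f_1f_2+2f_3)\pi_1,\\
S^4W_1:&\quad\tfrac1{24}(f_1^4+6f_1^2f_2+3f_2^2+8f_1f_3+6f_4).
\end{align}
By Weyl's integration formula, the averages $I_\pm$ of a character $F$ over the components $\det O=\pm1$ are constant terms (CT) of Laurent polynomials,
\begin{align}
I_+&=\mathrm{CT}\left[(1-x^2)(1-y^2)F\right],&\pi_j&=(x^j+x^{-j})(y^j+y^{-j}),\\
I_-&=\mathrm{CT}\left[(1-x^2)F\right],&\pi_j&=1+(-1)^j+x^j+x^{-j}.
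\end{align}
All integrands are polynomials in $X=(x+x^{-1})^2$ and $Y=(y+y^{-1})^2$. The averages of $X^m$, or of $Y^m$, are the Catalan numbers $1,1,2,5,14,42,132$ for $m=0,\dots,6$. For example, in the general case $f_1=\pi_1^3$, so that $f_1^4$ has $I_+=132^2$ and $I_-=132$. All the averages are collected in Table~\ref{tab:av}.

\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|r|r|r|r|}
\hline
&\multicolumn{2}{c|}{Metric}&\multicolumn{2}{c|}{Symmetric}&\multicolumn{2}{c|}{General}\\
&$I_+$&$I_-$&$I_+$&$I_-$&$I_+$&$I_-$\\ \hline
$f_1^2\chi_2$&118&0&174&42&1136&56\\
$f_2\chi_2$&0&6&16&24&28&56\\ \hline
$f_1^3\pi_1$&160&0&308&42&1764&42\\
$f_1f_2\pi_1$&0&0&2&24&4&42\\
$f_3\pi_1$&4&0&5&$-3$&9&$-3$\\ \hline
$f_1^4$&648&0&1832&132&17424&132\\
$f_1^2f_2$&4&0&12&76&64&132\\
$f_2^2$&72&24&136&44&400&132\\
$f_1f_3$&0&0&5&$-3$&9&$-3$\\
$f_4$&0&8&0&12&0&20\\ \hline\hline
$S^2W_1\otimes W_2$&59&3&95&33&582&56\\
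$S^3W_1\otimes V$&28&0&54&18&299&27\\
$S^4W_1$&37&5&98&32&795&59\\ \hline
\end{tabular}
\caption{Averages over the two components of $O(4)$.}
\label{tab:av}
\end{table}

The numbers of parity-even and parity-odd invariants are $(I_+\pm I_-)/2$. Applied to the last three rows, this gives the corresponding entries of Table~\ref{tab:main}.

\end{document}
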